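\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\gb}{\bar g}

\begin{document}
\title{On the integrability of the decagonal and octagonal\\
rectangle-triangle random tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transfer matrix of the decagonal rectangle-triangle random tiling is
shown to be the member $x=0$ of a commuting family $T(x)$ whose local
weights are polynomial in $x$. These weights obey a Yang-Baxter equation
with an explicit $36\times36$ $R$-matrix. No limit is involved, and the
result holds for every system size, in every sector and for arbitrary
positive values of the ten tile weights. On Bethe vectors the eigenvalue
of $T(x)$ is a Baxter polynomial. A commuting family is also constructed
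for the octagonal tiling. Hence all three solved quasi-crystalline
rectangle-triangle tilings possess a spectral parameter.
\end{abstract}

\section{Introduction}
Random tilings are the basic statistical models for quasi-crystals that
are stabilized by entropy \cite{Henley}. Three tilings by a rectangle and
an isosceles triangle have been solved by coordinate Bethe Ansatz: the
square-triangle tiling \cite{Widom,Kalugin}, an octagonal tiling
\cite{GN8} and a decagonal tiling \cite{GN10}. Such a solution usually
signals a commuting family of transfer matrices \cite{Baxter}, but none
of the tile weights can serve as a spectral parameter.

For the square-triangle tiling the question is settled. De Gier and
Nienhuis \cite{GN} obtained it as a singular limit of the $A_2^{(1)}$
vertex model, in which the spectral parameter is lost. Zinn-Justin
\cite{ZJ}, who credits unpublished work of the same authors, showed that
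the weight of an extra rhombus restores the spectral parameter and the
Yang-Baxter equation (YBE). Analogues of higher rank have since appeared
in Schubert calculus \cite{KZJ}. For the octagonal tiling Nienhuis
\cite{Nienhuis} found a solution of the YBE with a limit that has the
right configurations, but a negative weight for one of the rectangles,
and he left the problem open. The four-coloring model that arose in his
search was later related to $A_3^{(1)}$ by Jacobsen and Zinn-Justin
\cite{JZJ}. For the decagonal tiling neither a commuting family nor a
limit in the sense of \cite{GN} seems to be known.

In this paper we give commuting families for both remaining tilings. The
main result concerns the decagonal tiling, which contains the
square-triangle tiling as a special sector. Its weights are extended by a
spectral parameter in section~\ref{model}, and the YBE is established in
section~\ref{ybe}. The octagonal tiling is treated in section~\ref{oct}
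by a limit in which the spectral parameter survives.

\section{The model}\label{model}
Let $e_k=-{\rm i}\,{\rm e}^{2\pi{\rm i}k/5}$, with $k$ taken modulo 5.
The decagonal tiling consists of triangles with sides $e_k$, $e_{k+1}$,
$e_k-e_{k+1}$ and rectangles with sides $e_k$, $e_{k+2}-e_{k+3}$, which
meet edge to edge. Every tile closes without use of $\sum e_k=0$, so we
regard the $e_k$ as a basis of $\mathbb Z^5$. On this lattice we define
two linear functions, the depth $\tau$ and the width $\xi$,
\begin{equation}
\tau(e_0,\dots,e_4)=(1,0,-1,-1,0),\qquad
\xi(e_0,\dots,e_4)=(0,1,0,-1,-1).
\end{equation}
The map $(\xi,\tau)$ deforms the tiling onto the square lattice. A
slightly different deformation is used in \cite{GN10}.

Two of the five rectangles extend over two units of depth. We cut them
along their diagonal of depth zero, so that every piece lies between two
consecutive depths. The sides of depth zero, oriented to the right, will
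be called \emph{letters}:
\begin{equation}
p=e_1,\quad m=-e_4,\quad d=e_2-e_3,\quad
g=e_0+e_2-e_4,\quad h=e_1-e_0-e_3 .
\end{equation}
Here $g$ and $h$ are the two diagonals. The only relation among the
letters is $g+h=m+p+d$. The number of letters in a row is therefore not
conserved, much as in Beisert's dynamic spin chain \cite{Beisert}. The
sides of depth one, oriented downwards, will be called \emph{rungs}:
\begin{equation}
\begin{gathered}
I=-e_2,\quad C=e_0-e_1,\quad D=e_4-e_3,\\
\bo=e_0,\quad \bp=e_1-e_2,\quad \bd=-e_3,\quad \bg=e_0-e_4 .
\end{gathered}
\end{equation}
The five triangles and the two half rectangles correspond to the
relations
\begin{equation}\label{pieces}
\bo=p+C,\quad \bp=p+I,\quad \bd=d+I=m+D=h+C,\quad \bg=m+\bo=g+I .
\end{equation}
Each relation $Y=\ell+X$ gives two pieces. One has left rung $X$, lower
side $\ell$ and right rung $Y$. The other has left rung $Y$, upper side
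$\ell$ and right rung $X$. The three uncut rectangles have sides
$(\bo,d)$, $(D,p)$ and $(\bp,m)$. Pieces joined along their rungs form a
layer between two rows of letters, and a tiling is a stack of layers.

We build a layer from left to right on top of a given row, and stop each
time the next piece has a lower side. Such a stop always occurs at the
rungs $I$, $C$, $D$, and never at $\bd$, $\bg$. It may occur at $\bo$ and
$\bp$, which we then call $G$ and $A$ respectively. We add a sixth state
$H$, which is not an edge of the tiling and is assigned the vector
$I+h-m$. From now on a bold rung stands for the sum of its continuations
up to the next stop. The upper sides that are passed are written as
non-commuting coefficients on the left:
\begin{equation}\label{bold}
\bo=G+pC,\quad \bg=gI+m\bo,\quad \bp=A+pI,\quad
\bd=dI+mD+hC,\quad \bh=hI+mH .
\end{equation}
The first four expressions follow from (\ref{pieces}), and the last is a
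definition.

\begin{table}[ht]
\[
\begin{array}{c|ccccc}
 & g & p & d & h & m\\ \hline
I & \bg & \bp & \bd & x\bh & x\,mI\\
A & 0 & 0 & 0 & 0 & m\bp\\
H & 0 & pH & 0 & 0 & \bh\\
C & 0 & \bo & 0 & \bd & 0\\
G & 0 & 0 & d\bo & -x\,h\bo & \bg\\
D & 0 & pD & 0 & x\,hD & \bd
\end{array}
\]
\caption{The result $X\cdot r$ of moving the state $X$ over the letter
$r$. The spectral parameter is $x$.}
\label{ta:L}
\end{table}

The model is defined by Table~\ref{ta:L}. At $x=0$ there are ten nonzero
entries outside the row $H$. They are the ten pieces that have a lower
side, each followed by all its continuations. Applying the table letter
by letter to a word $r$ we obtain
\begin{equation}\label{Ldef}
X\cdot r=\sum_{\ell,X'}L_{r\ell}(x)_{XX'}\;\ell\,X',
\end{equation}
where $\ell$ runs over words. This defines $6\times6$ matrices
$L_{r\ell}(x)$. For example,
$I\cdot gh=x\,g\bh+mp\,\bd-x\,mh\,\bo$, in which the coefficient of $I$
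is $x\,gh+mpd$.

A periodic row is a covering of a ring of $N$ sites by letters, where $h$
has width two and the other letters have width one. To apply the transfer
matrix $T(x)$ to a row, choose a site $j$ at which a letter begins and
read the word $r$ from there. Every term of (\ref{Ldef}) with $X'=X$ then
contributes the row $\ell$, beginning at site $j-\xi(X)$. These terms are
the closed chains of entries of the table, so the choice of $j$ is
immaterial. Every entry conserves the total vector, and hence $T(x)$
conserves
\begin{equation}
n_1=\#m+\#h,\qquad n_2=\#p+\#d+2\,\#h,\qquad n_3=\#p+\#h .
\end{equation}

At $x=0$ the state $H$ cannot be entered from another state, so a closed
chain that meets $H$ stays in $H$. Such chains exist only in the sectors
whose rows consist of $m$ and $p$ alone, where they yield a translation.
We omit this term from $T(x)$, which has no effect on commutativity. Then
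$T(0)$ counts the layers between two rows, and is the transfer matrix of
the decagonal tiling.

In the sectors without $d$ and $h$ the triangles with side $C$ pair up
into rhombi. There remain two pairs of triangles and three
parallelograms, which is a deformed square-triangle tiling. The entry
$x\,mI$ then plays the role of the extra rhombus of \cite{ZJ}.

\section{Yang-Baxter equation}\label{ybe}
Consider two layers, the upper with parameter $y$ and the lower with
parameter $x$. A cut through both carries a pair $XY$, where $X$ belongs
to the upper layer. To move $XY$ over a word we first move $Y$, and then
move $X$ over the letters produced by $Y$. The corresponding
$36\times36$ matrices are
\begin{equation}
\mathbb L_{r\ell}(y,x)=\sum_s L_{s\ell}(y)\otimes L_{rs}(x).
\end{equation}
We shall give a basis in which these matrices are symmetric in $x$ and
$y$, in the spirit of the factorizing twists of Maillet and Sanchez de
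Santos \cite{MS}. The basis vectors are denoted by $\{XY\}$. Five of them
are rescaled pairs,
\begin{equation}\label{F1}
\{IA\}=xIA,\quad \{IH\}=xIH,\quad \{AH\}=xAH,\quad
\{HH\}=xHH,\quad \{CG\}=yCG,
\end{equation}
and fourteen are the combinations
\begin{equation}\label{F2}
\begin{aligned}
\{AI\}&=AI+IA, & \{CI\}&=CI+yIC,\\
\{HI\}&=HI+IH, & \{GI\}&=GI+y(IG+AC),\\
\{HA\}&=HA+AH, & \{DI\}&=DI+y(ID+HC),\\
\{GC\}&=GC+CG, & \{DA\}&=DA+y(AD+HG),\\
\{CD\}&=CD+yDC,\qquad & \{CH\}&=xCH+y(ID-xy\,HC),\\
\{GD\}&=GD+yDG, & \{GH\}&=xGH+y(AD-xy\,HG),\\
\{GA\}&=GA+yAG, & \{DH\}&=xDH+y(1+xy)HD .
\end{aligned}
\end{equation}
For the remaining seventeen pairs $\{XY\}=XY$. Let $F(y,x)$ be the matrix
whose rows are these vectors. It is triangular in a suitable order, with
determinant $x^7y$.

In appendix~\ref{check} it is verified that, for each letter $r$, the
expansion of $\{XY\}\cdot r$ in this basis has coefficients that are
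symmetric polynomials in $x$ and $y$. In other words
$F\,\mathbb L_{r\ell}F^{-1}$ is unchanged when $x$ and $y$ are
interchanged. This is the YBE
\begin{equation}\label{YBE}
R(y,x)\,\mathbb L_{r\ell}(y,x)=\mathbb L_{r\ell}(x,y)\,R(y,x),\qquad
R(y,x)=F(x,y)^{-1}F(y,x),
\end{equation}
with an $R$-matrix that is finite and invertible for $xy\neq0$.

Equation (\ref{YBE}) extends from letters to words, since
$\mathbb L_{rr',\ell}=\sum_{\ell=\ell_1\ell_2}
\mathbb L_{r\ell_1}\mathbb L_{r'\ell_2}$. The product $T(y)T(x)$ is given
by the diagonal elements of $\mathbb L_{r\ell}(y,x)$, the row $\ell$
beginning at $j-\xi(X+Y)$. Its matrix elements are thus sums of traces
over subspaces of fixed $\xi(X+Y)$. The vectors of the states satisfy
\[
I+G=A+C,\qquad I+D=H+C,\qquad A+D=H+G,
\]
so that $R$ conserves $X+Y$ and preserves these subspaces. It follows
that
\begin{equation}\label{comm}
T(y)\,T(x)=T(x)\,T(y)
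\end{equation}
for $xy\ne0$. Both sides are polynomials, so (\ref{comm}) holds for all
$x$ and $y$, including the tiling point $y=0$. There is no restriction on
$N$ or on the sector.

Tile weights are included by a twist of Reshetikhin's type
\cite{Reshetikhin}. For an antisymmetric bilinear form $\Omega$, define
the area of a closed polygon with successive sides $v_1,\dots,v_n$ as
$\frac12\sum_{i<j}\Omega(v_i,v_j)$. This area is additive under gluing.
Every nonzero element of $L$ and of $R$ corresponds to a closed polygon
in $\mathbb Z^5$, and we multiply it by the exponential of the area. Both
sides of (\ref{YBE}) fill the same polygon and acquire the same factor.
Hence (\ref{YBE}) and (\ref{comm}) remain true.

With $b_k=e_k\wedge e_{k+2}$, the triangles and rectangles have bivectors
$\frac12e_k\wedge e_{k+1}$ and $b_k+b_{k+3}$. Because 5 is odd, these ten
bivectors form a basis of $\Lambda^2\mathbb R^5$. A suitable $\Omega$
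therefore gives any positive weights to the five rectangles and the five
pairs of triangles. In particular, the relation among the ten weights
that was required in \cite{GN10} is not needed for integrability.

The meaning of $x$ is seen from the eigenvalues. Take unit weights and a
sector with $n_1+n_2<N$. Let the nonzero numbers $w_1,\dots,w_{n_1}$,
$z_1,\dots,z_{n_2}$ and the numbers $\mu_1,\dots,\mu_{n_3}$ satisfy
\begin{equation}\label{BAE}
\begin{gathered}
w_a^N=(-)^{n_1-1}\prod_{i=1}^{n_2}(z_i+w_a),\qquad
\prod_{i=1}^{n_2}(\mu_t-\lambda_i)=(-)^{n_3-1},\\
z_i^N=(-)^{n_2-1}\prod_{a=1}^{n_1}(z_i+w_a)
\prod_{t=1}^{n_3}(\mu_t-\lambda_i),\qquad \lambda_i=z_i-z_i^{-1}.
\end{gathered}
\end{equation}
Up to a change of variables and factors due to the different deformation,
these are the Bethe Ansatz equations of \cite{GN10}. In
appendix~\ref{bethe} we prove, for any number of particles, that the
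associated vector $\Psi$ obeys $\Psi\,T(x)=\Lambda(x)\Psi$ with
\begin{equation}\label{eig}
\Lambda(x)=\prod_{a=1}^{n_1}(x+w_a).
\end{equation}
Thus $T(x)$ is a Baxter $Q$-operator. It determines all the roots $w_a$,
whereas the transfer matrix of the tiling gives only their product.

\section{Octagonal tiling}\label{oct}
Now let $e_k={\rm e}^{{\rm i}\pi(2k-1)/8}$, $k=0,\dots,3$, regarded as a
basis of $\mathbb Z^4$. The tiles are right triangles with legs $e_0,e_2$
or $e_1,e_3$, and rectangles with sides $1$ and $\sqrt2$. The two ways in
which two triangles form a square are counted as one \cite{GN8}. Sending
$e_0,e_1$ to $(1,0)$ and $e_2,e_3$ to $(0,1)$ turns the tiling into the
fourteen-vertex model of \cite{Nienhuis}. A horizontal or vertical edge
of the lattice is a short edge or the diagonal of a rectangle, with
vector $\beta_j$ or $\gamma_k$ respectively:
\begin{equation}
\beta_0=e_0,\quad \beta_1=e_1,\quad \beta_2=e_1+e_2-e_3,\quad
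\beta_3=e_0+e_2-e_3,\qquad \gamma_k=\beta_k+e_3-e_0 .
\end{equation}
Write $(jk|il)$ for the face with bottom $\beta_j$, right side
$\gamma_k$, top $\beta_i$ and left side $\gamma_l$. Each face is cut by a
long edge into two halves, each a triangle or half a rectangle. This
gives the eight faces with $\{j,k\}=\{i,l\}=\{0,1\}$ or $\{0,3\}$, and
\[
(12|12),\quad(23|23),\quad(02|13),\quad(20|13),\quad(13|02),\quad(13|20).
\]
Call an ordered pair $jk$ of distinct indices admissible if $j<k$ or
$k=0$. Let $\kappa$ interchange the sets $\{0,2\}$ and $\{1,3\}$ and fix
the other four sets of two indices. A face is then allowed precisely when
$jk$ and $il$ are admissible and $\{j,k\}=\kappa\{i,l\}$.

We cut every face along its rising diagonal, and join the lower half of
each face to the upper half of its right neighbor. The auxiliary states
now lie on the diagonals. They are the six sets $S=\{j,k\}$, with vectors
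$\alpha_S=\beta_j+\gamma_k$, and one has $\alpha_{\kappa S}=\alpha_S$. We
identify them with the states $\psi_j^\dagger\psi_k^\dagger|0\rangle$,
$j<k$, of four fermions, which span $\Lambda^2\mathbb C^4$. To a cell
with left state $S$, bottom $j$, top $i$ and right state $S'$ we assign
the weight
\begin{equation}\label{Woct}
W(S,j;i,S'|u)=\langle S'|\,u\,\delta_{ij}+\psi_i^\dagger\psi_j\,|S\rangle\;
\varepsilon^{\,c_j(S)+c_i(S')} .
\end{equation}
The next cell has left state $\kappa S'$. The exponents $c_j(S)$ are
\begin{equation}\label{ctab}
\begin{array}{c|rrrrrr}
j\backslash S& 01&02&03&12&13&23\\ \hline
0&0&0&0&1&1&1\\
1&0&-1&-1&0&0&-1\\
2&1&0&-1&2&1&0\\
3&1&1&0&3&2&2
\end{array}
\end{equation}

At $\varepsilon=1$ the weights (\ref{Woct}) form the rational $gl(4)$ Lax
operator. By fusion \cite{KRS}, two such operators satisfy the YBE with a
$gl(4)$ invariant $R$-matrix on
$\Lambda^2\mathbb C^4\otimes\Lambda^2\mathbb C^4$, which is invertible
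for generic spectral parameters. This matrix is a scalar on each of the
three components, of dimensions 20, 15 and 1. These components are
invariant under the full orthogonal group of the quadratic form
$q_{01}q_{23}-q_{02}q_{13}+q_{03}q_{12}$ on $\Lambda^2\mathbb C^4$, and
this group contains $\kappa$. So $R$ commutes with $\kappa\otimes\kappa$,
and the periodic transfer matrices commute.

For other $\varepsilon$, define $\Omega$ by
\[
\Omega(e_0,e_1)=\Omega(e_2,e_1)=\Omega(e_2,e_3)=\Omega(e_3,e_0)=1,\qquad
\Omega(e_0,e_2)=\Omega(e_1,e_3)=0 .
\]
Then (\ref{ctab}) reads $2c_j(S)=\Omega(\beta_j,\alpha_S)-\nu(S)$, where
$\nu(02)=1$, $\nu(13)=-1$ and $\nu=0$ otherwise. Since
$\nu(\kappa S)=-\nu(S)$, the terms with $\nu$ cancel between neighboring
cells. What remains of the exponent in (\ref{Woct}) is the area of the
cell. The twist argument of section~\ref{ybe} applies, because $R$
conserves the sum of the two vectors $\alpha_S$ and $\kappa$ preserves
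each of them. The transfer matrices therefore commute for every fixed
$\varepsilon>0$.

Finally we put $u=\varepsilon^2x$ and let $\varepsilon\to0$. This way of
selecting tiles by a twist is the one used for puzzles in \cite{KZJ}. The
term $\psi_i^\dagger\psi_j$ connects $S=\{j,k\}$ to $S'=\{i,k\}$. By
(\ref{ctab}), $c_j(\{j,k\})$ is 0 if $jk$ is admissible and 2 otherwise.
The term thus survives exactly when $jk$ and $ik$ are both admissible.
Its two fermion signs are then both negative if $k=0$ and both positive
if $k\ne0$, so its weight is $+1$. The term $u\,\delta_{ij}$ survives,
with weight $x$, only where $c_j(S)=-1$, that is for
\begin{equation}\label{extra}
(j,S)=(1,02),\quad(1,03),\quad(1,23),\quad(2,03).
\end{equation}
All weights have finite limits, so the limiting transfer matrices
$T_{\rm oct}(x)$ commute for every $N$. Their weights are non-negative
for $x\ge0$. Up to a translation over one site, $T_{\rm oct}(0)$ is the
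transfer matrix of the octagonal tiling. The dependence on $x$ is not
trivial: the chain with $S=03$ throughout contributes $x^n$ to the
diagonal, where $n$ is the number of edges in state 1 or 2.

\section{Conclusion}
The transfer matrices of the decagonal and the octagonal tiling are
ordinary members of commuting families with local weights. In both cases
the family is reached by enlarging the auxiliary space to six states. For
the decagonal tiling the extra state $H$ has no counterpart in the
tiling, and one of the new weights is negative. For the octagonal tiling
the six states live on the diagonals of the faces, whereas the search in
\cite{Nienhuis} used the four states of their sides.

The commutation relations hold in all sectors. The eigenvalue
(\ref{eig}) has been derived only for $n_1+n_2<N$, and the point of
tenfold symmetry lies on the boundary of this region \cite{GN10}. We have
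not addressed the completeness of the Bethe vectors.

\appendix
\section{Verification of the Yang-Baxter equation}\label{check}
Put $\sigma=x+y$ and $\pi=xy$. Let $\mathcal S$ be the set of sums of
basis vectors $\{XY\}$, multiplied on the left by words and by
polynomials in $\sigma$ and $\pi$. We must show that
$\{XY\}\cdot r\in\mathcal S$ for every letter $r$.

A bold symbol in the first place of a pair is simply expanded by
(\ref{bold}). In the second place its letters must be passed by the upper
state, using Table~\ref{ta:L} with parameter $y$. For instance
$X\bd=(X\cdot d)I+(X\cdot m)D+(X\cdot h)C$. This gives
\[
{\small
\begin{array}{c|lllll}
X& X\bo & X\bg & X\bp & X\bd & X\bh\\ \hline
I& IG+\bp C & \bg I+y\,mI\bo & IA+\bp I & \bd I+y(mID+\bh C) & y(\bh I+mIH)\\
A& AG & m\bp\bo & AA & m\bp D & m\bp H\\
H& HG+pHC & \bh\bo & HA+pHI & \bh D & \bh H\\
C& CG+\bo C & 0 & CA+\bo I & \bd C & \bd I\\
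G& GG & \bg\bo & GA & d\bo I+\bg D-y\,h\bo C & \bg H-y\,h\bo I\\
D& DG+pDC & \bd\bo & DA+pDI & \bd D+y\,hDC & \bd H+y\,hDI
\end{array}}
\]
Every $X\bo$ lies in $\mathcal S$, and so do $\bp\bo$, $\bh\bo$, $\bg\bo$,
$\bd\bo$ and $\bo\bo$. Comparison with (\ref{F1}) and (\ref{F2}) shows
that the following elements lie in $\mathcal S$ as well:
\begin{align*}
s_1&:=\bo I+yI\bo=\{GI\}+p\{CI\}, & I\bg&=gII+ms_1,\\
s_2&:=\bo D+yD\bo=\{GD\}+p\{CD\}, & I\bp&=\{AI\}+pII,\\
s_3&:=\bh I+mIH=hII+m\{HI\}, & I\bd&=dII+m\{DI\}+h\{CI\},\\
s_4&:=G\bd+y\bd\bo=ds_1+gID+ms_2+h\{CG\}, & D\bd&=dID+mDD+h\{CD\},
\end{align*}
and
\begin{align*}
s_5&:=C\bp+yI\bo=CA+s_1,\\
s_6&:=H\bp+\bp H=\{HA\}+p\{HI\},\\
s_7&:=D\bp+y(\bp D+H\bo)=\{DA\}+p\{DI\},\\
s_8&:=x\bo H+y(\bp D-\pi H\bo)=\{GH\}+p\{CH\},\\
s_9&:=x\bd I+yI\bd=\sigma I\bd-\pi(mID+\bh C),\\
s_{10}&:=xG\bh+y(A\bd-\pi\bh\bo)=g\{IH\}+ms_8-\pi hs_1,\\
s_{11}&:=xD\bh+y(1+\pi)\bh D=d\{IH\}+m\{DH\}+h(\{CH\}+\pi\{DI\}).
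\end{align*}
In particular $\mathcal S$ contains every $X\bg$, every $X\bd$ with
$X\neq G$, and $xX\bh$ for $X=I,A,H$.

First consider the 22 basis vectors that consist of a single pair. Letters
that are not mentioned give zero.
\begin{itemize}
\item $XC$ with $X\ne G$. The letters $p,h$ give $X\bo$ and $X\bd$.
\item $XG$ with $X\ne C$. The letters $d,h,m$ give $(X\cdot d)\bo$,
$-x(X\cdot h)\bo$ and $X\bg$. Here $X\cdot h$ vanishes or carries one
factor $y$. For $yCG$ the letter $h$ gives $-\pi\bd\bo$.
\item $XD$ with $X=I,A,H,D$. The letters $p,h,m$ give $(X\cdot p)D$,
$x(X\cdot h)D$ and $X\bd$. Again $X\cdot h$ vanishes or carries one
factor $y$.
\item $xXH$ with $X=I,A,H$. The letters $p,m$ give $x(X\cdot p)H$ and
$xX\bh$.
\item $xIA$, $AA$ and $CA$. The letter $m$ gives $\pi mI\bp$,
$m(AA+pI\bp)$ and $0$ respectively.
\item $II$. The letters $g,p,d,h,m$ give $I\bg$, $I\bp$, $I\bd$,
$\pi s_3$ and $\pi mII$.
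\end{itemize}
All of these lie in $\mathcal S$. For the fourteen vectors (\ref{F2}) the
results are
\[
\begin{array}{c|ccccc}
 & g & p & d & h & m\\ \hline
\{AI\}& A\bg & AA & A\bd & xA\bh & m(\sigma I\bp-\{IA\})\\
\{HI\}& H\bg & s_6 & H\bd & xH\bh & \sigma s_3-m\{IH\}\\
\{CI\}& 0 & s_5 & C\bd & s_9 & 0\\
\{GI\}& G\bg & \{GA\} & s_4 & s_{10} & \sigma I\bg-\pi mI\bo\\
\{DI\}& D\bg & s_7 & D\bd & s_{11} & s_9\\
\{HA\}& 0&0&0&0& hI\bp+ms_6\\
\{GA\}& 0&0&0&0& gI\bp+m(\{GA\}+ps_5)\\
\{DA\}& 0&0&0&0& dI\bp+ms_7+hs_5\\
\{CH\}& 0& s_8 &0&0& s_9\\
\{GH\}& 0&0&0&0& s_{10}\\
\{DH\}& 0& p\{DH\} &0&0& s_{11}\\
\{GC\}& 0& GG &0& s_4-\sigma\bd\bo & 0\\
\{CD\}& 0& s_2 &0& \sigma D\bd-\pi hDC & C\bd\\
\{GD\}& 0&0&0& -\pi hs_2 & s_4
\end{array}
\]
Every entry lies in $\mathcal S$, which proves (\ref{YBE}).

\section{Eigenvectors of the transfer matrix}\label{bethe}
We introduce a letter $\gb=g^{-1}$ of width $-1$ and put $h=m\gb pd$. The
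letters $m,p,d$ are called particles. A word that begins at a given site
determines an ordered list of particles with integer positions, which we
write as subscripts. Thus $h$ at site 0 is $m_0p_0d_1$.

Let $k_1,\dots,k_{n_1}$ be the positions of the particles $m$, and
$j_1,\dots,j_{n_2}$ those of the other particles, in the order of the
list. Among the latter, let the particles $p$ have ranks
$i_1<\dots<i_{n_3}$. Write $i\prec a$ if the particle at $j_i$ precedes
the particle at $k_a$ in the list. For arbitrary positions we define, in
the nested form of \cite{GN10},
\begin{equation}\label{Psi}
\Psi=\sum_{P,Q}\operatorname{sgn}P\,\operatorname{sgn}Q
\prod_a w_{Q_a}^{-k_a}\prod_i z_{P_i}^{\,j_i}
\prod_{i\prec a}(z_{P_i}+w_{Q_a})\,
\det_{1\le s,t\le n_3}\Big[\prod_{i<i_s}(\mu_t-\lambda_{P_i})\Big],
\end{equation}
where $P$ and $Q$ run over permutations.

Move the first particle to the end of the list and add $N$ to its
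position. If the particle is $m$ or $d$, then $\Psi$ is unchanged by the
equation for $w_a$ or $z_i$ in (\ref{BAE}). If it is $p$, extract
$\mu_t-\lambda_{P_1}$ from each column of the original determinant, so
that the first row becomes $(\mu_t-\lambda_{P_1})^{-1}$. By the equation
for $\mu_t$, the last row of the new determinant is $(-)^{n_3-1}$ times
this row, and the equation for $z_i$ again gives invariance. So $\Psi$ is
a function on periodic rows.

We call two combinations of words equal if $\Psi$ takes the same value on
them in every context. For two particles that are adjacent in the list,
\begin{equation}\label{two}
\begin{gathered}
m_jm_k=-m_km_j,\quad p_jp_k=-p_kp_j,\quad d_jd_k=-d_kd_j,\quad
p_jd_k=-p_kd_j,\\
d_jp_j=p_jd_{j+1}+p_{j-1}d_j,\qquad
\phi_jm_k=m_k\phi_{j+1}+m_{k-1}\phi_j\quad(\phi=p,d).
\end{gathered}
\end{equation}
The first line holds because the last two factors of (\ref{Psi}) are then
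symmetric in the variables of the two particles. For $pp$ this is seen
after one row operation. For $dp$, with variables $z,z'$, the determinant
is a symmetric term minus $\lambda$ times the determinant for $pd$, and
$\lambda'-\lambda=(z'-z)(1+1/zz')$ gives the fifth relation. The last
relation expresses the factor $z+w$. We use (\ref{two}) as straightening
rules, in the manner of \cite{KMS}.

With $f=\gb m$ these rules imply
\begin{equation}\label{rules}
\begin{gathered}
mf=0,\quad pf=fp+mp\gb,\quad df=fd+md\gb,\quad hf=-fh+mh\gb,\\
p\gb p=p\gb d=d\gb d=h\gb d=m\gb h=p\gb h=h\gb h=0,\\
d\gb p=pd\gb+\gb pd,\quad h\gb p=ph\gb,\quad d\gb h=\gb hd-hd\gb,\\
d\gb fd=-fdd\gb,\quad h\gb fd=fhd\gb .
\end{gathered}
\end{equation}
Those that are not immediate follow from
\begin{align*}
hf:&\quad m_0p_0d_1m_1=m_0m_1p_1d_2+m_0m_{-1}p_0d_1,\\
p\gb h:&\quad p_0m_0p_0d_1=m_0p_1p_0d_1=-m_0p_0p_1d_1=0,\\
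h\gb p:&\quad m_0p_0d_1p_1=m_0p_0p_1d_2=p_0m_1p_1d_2,\\
d\gb h:&\quad d_0m_0p_0d_1=m_{-1}d_0p_0d_1-m_0d_1p_1d_0
 =m_{-1}p_{-1}d_0d_1-m_0p_0d_1d_2,\\
d\gb fd:&\quad d_0m_{-1}d_0=-m_{-1}d_0d_1,\\
h\gb fd:&\quad m_0p_0d_1m_0d_1=-m_0p_0m_0d_1d_2=m_{-1}m_0p_0d_1d_2,
\end{align*}
and from $h\gb h=m\gb p(\gb hd-hd\gb)=0$, in which $ph=h\gb pg$ is used.

Let $\theta$ be the substitution $m\mapsto fg+xm$, $h\mapsto fpd+xh$,
which fixes the other letters. It replaces every $m_k$ by
$m_{k-1}+xm_k$, so that $\Psi(\theta(r))=\Lambda(x)\Psi(r)$. For a word
$r$ in the five letters and a state or bold symbol $X$, let $X(r)$ be the
coefficient of $I$ in $X\cdot r$. We suppress the argument $r$ and put
\[
Z=d\gb\,\bo-D-\gb pd\,C,\qquad Y=h\gb\,\bo-H .
\]
We prove the following four statements by induction on the length of $r$.
\begin{enumerate}
\item[(i)] $I+f\bo=\theta$, or equivalently $\bg=g\theta$.
\item[(ii)] $A=mp\gb\,\bo$.
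\item[(iii)] $Z$ is a sum of terms that begin with $vfd$ or $v\gb h$,
where $v$ is a word in $p$ and $h$.
\item[(iv)] $Y$ is a sum of terms that begin with $p^kfh$, $k\ge0$.
\end{enumerate}
They hold for the empty word. Suppose that they hold for $r$. By
(\ref{rules}) we have $vfd=\pm fvd$, $p^kfh=fp^kh$ and $mv\gb h=0$, so
that $mZ=mY=0$. Substitution in (\ref{bold}) then gives
\begin{equation}\label{aux}
\bp=p\theta-fp\,\bo,\qquad \bd=d\theta-fd\,\bo,\qquad
\bh=h\theta+fh\,\bo .
\end{equation}
Now put a letter in front of $r$. Table~\ref{ta:L}, (\ref{rules}) and
(\ref{aux}) give the new values
\[
\begin{array}{c|ccccc}
 & gr & pr & dr & hr & mr\\ \hline
\bo & 0 & p\bo & d\bo & p\bd-xh\bo & g\theta\\
I+f\bo & g\theta & p\theta & d\theta & (fpd+xh)\theta & (fg+xm)\theta\\
A-mp\gb\,\bo & 0&0&0&0&0\\
Z & 0 & pZ & 0 & xhZ+(pfdd\gb-x\gb hd)\bo & fd\,\bo\\
Y & 0 & pY & 0 & -pfhd\gb\,\bo & -fh\,\bo
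\end{array}
\]
which completes the induction.

If $n_1+n_2<N$, then $\#g>\#h$ and every row can be read as a word $gr$.
Only the state $I$ can pass $g$, so $T(x)$ sends this row to
$\bg(r)=\theta(gr)$. Applying $\Psi$ proves (\ref{eig}).

\begin{thebibliography}{99}
\bibitem{Henley} C. L. Henley, in \emph{Quasicrystals: The State of the
Art}, eds. D. P. DiVincenzo and P. J. Steinhardt (World Scientific,
Singapore, 1991).
\bibitem{Widom} M. Widom, Phys. Rev. Lett. \textbf{70}, 2094 (1993).
\bibitem{Kalugin} P. A. Kalugin, J. Phys. A \textbf{27}, 3599 (1994).
\bibitem{GN8} J. de Gier and B. Nienhuis, Phys. Rev. Lett. \textbf{76},
2918 (1996); J. Stat. Phys. \textbf{87}, 415 (1997).
\bibitem{GN10} J. de Gier and B. Nienhuis, J. Phys. A \textbf{31}, 2141
(1998), cond-mat/9709338.
\bibitem{Baxter} R. J. Baxter, \emph{Exactly Solved Models in Statistical
Mechanics} (Academic Press, London, 1982).
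\bibitem{GN} J. de Gier and B. Nienhuis, Phys. Rev. E \textbf{55}, 3926
(1997), solv-int/9611005.
\bibitem{ZJ} P. Zinn-Justin, \emph{Littlewood--Richardson coefficients and
integrable tilings}, Electron. J. Combin. \textbf{16}, R12 (2009),
arXiv:0809.2392.
\bibitem{KZJ} A. Knutson and P. Zinn-Justin, \emph{Schubert puzzles and
integrability I}, arXiv:1706.10019.
\bibitem{Nienhuis} B. Nienhuis, \emph{Tiles and colors}, J. Stat. Phys.
\textbf{102}, 981 (2001), cond-mat/0005274.
\bibitem{JZJ} J. L. Jacobsen and P. Zinn-Justin, \emph{Algebraic Bethe
Ansatz for the FPL$^2$ model}, math-ph/0402008.
\bibitem{Beisert} N. Beisert, \emph{The $su(2|3)$ dynamic spin chain},
hep-th/0310252.
\bibitem{MS} J. M. Maillet and J. Sanchez de Santos, \emph{Drinfel'd
twists and algebraic Bethe Ansatz}, q-alg/9612012.
\bibitem{Reshetikhin} N. Reshetikhin, Lett. Math. Phys. \textbf{20}, 331
(1990).
\bibitem{KRS} P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, Lett.
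Math. Phys. \textbf{5}, 393 (1981).
\bibitem{KMS} M. Kashiwara, T. Miwa and E. Stern, Selecta Math.
\textbf{1}, 787 (1995).
\end{thebibliography}
\end{document}
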